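# Optimal Rates and Computational Limits of Dimension Reduction for Multivariate Extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal component analysis (PCA) for extremes aims at the subspace $V\subset\mathbb R^d$ that carries the angular measure. We determine how accurately $V$ can be estimated from $n$ observations in arbitrary dimension. Linear combinations from $V$ are assumed to have tails of order $t^{-\alpha}$, and those from $V^\perp$ tails of order at most $t^{-\beta}$. For $\gamma=1/\alpha-1/\beta>0$ and fixed $\dim V$, the minimax rate is $(d/n)^\gamma$ if $\gamma<1/2$ and $\sqrt d\,n^{-\gamma}$ if $\gamma>1/2$. If $\alpha>2$, PCA for extremes needs polynomially more observations than necessary, whatever threshold is used. We construct estimators that attain the optimal rate in polynomial time, one of which needs no tuning and also finds $\dim V$. For $\alpha>2$ and $\gamma<1/4$ it uses $d^{1/(4\gamma)}$ observations, and if $\beta\ge2\alpha$ we prove a matching lower bound for statistics of low order. For $\beta>1$, the minimax rate is also the price of not knowing $V$ when the angular measure is estimated.

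*MSC2020:* Primary 62G32; secondary 62H25, 62C20.

*Keywords:* angular measure, dimension reduction, expected shortfall, minimax rate, multivariate regular variation, statistical–computational gap.

## 1 Introduction

Large losses on $d$ assets, or floods at $d$ gauges, are often driven by a few common sources. The extremes then lie near a subspace of small dimension, and one would like to carry out the extreme value analysis there. Whether this lifts the curse of dimensionality depends on how many observations are needed to find the subspace.

#### The setting

Let $X_1,\dots,X_n$ be independent copies of a regularly varying vector $X\in\mathbb R^d$. Its angular measure $H$ is the limit law of $X/\|X\|$ given $\|X\|>t$, as $t\to\infty$. Fix $0<\alpha<\beta<\infty$, $K\ge1$ and a noise level $\sigma\in(0,1]$. For $1\le p<d$, let $\mathcal P$ be the class of regularly varying laws for which some $p$-dimensional subspace $V$ satisfies, for all $t\ge1$:

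**(S)** $\;K^{-1}t^{-\alpha}\le \mathbb P\{|v^\top X|>t\}\le Kt^{-\alpha}$ for all unit vectors $v\in V$;

**(N)** $\;\mathbb P\{|u^\top X|>\sigma t\}\le Kt^{-\beta}$ for all unit vectors $u\in V^\perp$.

Then $V$ is the span of the support of $H$. We call it the *extremal subspace*, and put
$$\gamma:=1/\alpha-1/\beta .$$

Factor models with Pareto-type factors and lighter-tailed noise are examples. The noise need not be centered or isotropic, and it may depend on the factors in any way. Since (N) restricts each direction separately, the noise can have norm of order $\sigma\sqrt d$. An observation with large norm therefore need not be close to $V$.

#### Earlier work on dimension reduction

PCA for extremes was introduced in [CT19, DS21]; see [CSW26] for a survey. The version of [DS21] applies PCA to the angles of the $k$ observations with largest norm. That paper proves consistency for fixed $d$ and bounds on the reconstruction error, and [CHS24] treats Hilbert spaces. Drees [D25] derives limit laws for the projection and the excess risk, and proposes a rule for choosing $p$. The rates in these papers refer to the best subspace for the exceedances of a finite threshold. The distance of that subspace from $V$ is not quantified.

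In [BF25] the dimension grows with $k$, in a model where the angle is independent of the norm. In [BB26] latent factors are identified under the assumption that each drives some coordinate on its own. Minimax rates for $H$ in linear factor models of fixed dimension are obtained in [Z+23]. To our knowledge, the optimal rate for estimating $V$ was not known even for fixed $d$.

#### Outline of the results

Theorem 3.1 shows that for $\gamma\neq1/2$ the minimax rate, as a function of $n,d,p$ and $\sigma$, is
$$
r_n:=\sigma\min_{p\le k\le n}\Big(\frac kn\Big)^{\gamma}\sqrt{1+\frac dk}\;\asymp\;
\begin{cases}
\sigma (d/n)^{\gamma}, & \gamma\le 1/2,\ n\ge d,\\
\sigma \sqrt{d/n}, & \gamma\le1/2,\ n< d,\\
\sigma \sqrt{d/p}\,(p/n)^{\gamma}, & \gamma>1/2 .
\end{cases}\tag{1.1}
$$
Section 3.2 compares PCA with this benchmark. Section 4 constructs computable estimators, and Section 5 gives a computational lower bound. For fixed $p$ and $\sigma=1$, the sample sizes needed for a small error are as follows.

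| Tail indices | Best estimator | Polynomial time |
|---|---|---|
| $\gamma>1/2$ | $d^{1/(2\gamma)}$ | $d^{1/(2\gamma)}$ |
| $\gamma<1/2$, with $\alpha\le2$ or $\gamma>1/4$ | $d$ | $d$ |
| $\alpha>2$ and $\gamma<1/4$ | $d$ | $d^{1/(4\gamma)}$ suffices; barrier at $d^{\min(\alpha/2,\,1/(4\gamma))}$ |

For $\alpha>2$, PCA needs at least $d^{1+(1/2-1/\alpha)/\gamma}$ observations in the worst case. Take for instance $\alpha=3$, which is typical of financial returns, and $\beta>12$. Then PCA needs more than $d^{3/2}$ observations, while the method of Section 4.1 needs $O(d)$. Section 6 transfers the results to the angular measure.

Some questions remain open. Logarithmic gaps are left at $\gamma=1/2$ and, for the computable estimators, at $\gamma=1/4$ and $\beta=2$. The two exponents in the last row agree only for $\beta\ge2\alpha$. The barrier is proved for a large class of statistics, not for all polynomial-time algorithms.

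#### Notation

For a subspace $F$, let $S(F)$ be its unit sphere and $\Pi_F$ the orthogonal projection onto it. On the set $\mathcal V_p$ of $p$-dimensional subspaces we use the distance
$$\rho(V,W)=\|\Pi_V-\Pi_W\|_{op}=\|\Pi_V\Pi_{W^\perp}\|_{op}=\|\Pi_W\Pi_{V^\perp}\|_{op}.$$
We fix $\delta\in(0,1/2)$. Positive constants $c,C$ may change from line to line. They depend only on $\alpha,\beta,K,\delta$ and, from Section 3.2 on, on $p$. Upper bounds hold for every law in $\mathcal P$. Lower bounds assume $K\ge K_0$, where $K_0$ depends only on $\alpha$ and $\beta$. A Pareto$(a)$ variable has survival function $t^{-a}$ on $[1,\infty)$.

## 2 Uniform bounds on order statistics of projections

Let $q_k(w)$ be the $k$th largest of $|w^\top X_1|,\dots,|w^\top X_n|$, that is, a two-sided empirical Value at Risk of the portfolio $w$. It is absolutely homogeneous in $w$, and
$$q_{k+l}(w+x)\le q_k(w)+q_l(x).\tag{2.1}$$
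The first lemma rests on Gaussian smoothing, an idea from the PAC-Bayesian literature [AC11, O16].

**Lemma 2.1.** *Let $F$ be a subspace of dimension $f$ such that $\mathbb P\{|w^\top X|>t\}\le Kt^{-a}$ for all $w\in S(F)$ and $t>0$. There is $L_0=L_0(a,K)$ such that for all $k\le n$ and $L>0$*
$$\mathbb P\Big\{\sup_{S(F)}q_k>L(n/k)^{1/a}\sqrt{1+f/k}\Big\}\le (L_0/L)^{ak/4}.$$

*Proof.* Let $t$ be the threshold in this event. Let $B$ be the random set of all $\theta\in F$ such that $\|\theta\|^2\le6(1+f/k)$ and $|\theta^\top X_i|>t$ for at least $k/4$ indices. Put $\nu_w=N(w,\Pi_F/k)$.

Suppose $q_k(w)>t$ for some $w\in S(F)$, and fix $k$ indices with $|w^\top X_i|>t$. By symmetry, each of them satisfies $|\theta^\top X_i|>t$ with $\nu_w$-probability at least $1/2$. Hence at least $k/4$ of them do so with probability at least $1/3$. Markov's inequality for $\|\theta\|^2$ now gives $\nu_w(B)\ge1/6$. Since $\int(d\nu_w/d\nu_0)^2d\nu_0=e^k$, the Cauchy–Schwarz inequality yields $\nu_0(B)\ge e^{-k}/36$.

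For fixed $\theta\in F$ with $\|\theta\|^2\le6(1+f/k)$, the number of indices with $|\theta^\top X_i|>t$ is binomial with mean at most $K6^{a/2}L^{-a}k$. By the Chernoff bound and Fubini's theorem,
$$\mathbb E\,\nu_0(B)\le(4eK6^{a/2}L^{-a})^{k/4}.$$
Markov's inequality completes the proof. ∎

**Lemma 2.2.** *Let $k\le n/C$. Each of the following holds with probability at least $1-\delta^k$:*

*(a) $q_k(v)\ge c(n/k)^{1/\alpha}$, for a fixed $v\in S(V)$;*

*(b) $\inf_{S(V)}q_{2k}\ge c(n/k)^{1/\alpha}$, provided $k\ge p$.*

*Proof.* Let $M\ge6$ and $t=(n/(MKk))^{1/\alpha}$, which is at least $1$ if $C\ge MK$. For fixed $v$, the number of indices with $|v^\top X_i|>t$ is binomial with mean at least $Mk$. Thus $\mathbb P\{q_{3k}(v)\le t\}\le e^{-Mk/8}$, which proves (a).

For (b), Lemma 2.1 provides $L\ge1$ such that $\sup_{S(V)}q_k\le L(n/k)^{1/\alpha}$, except with probability $(\delta/2)^k$. Put $\eta=(MK)^{-1/\alpha}/(2L)$ and take an $\eta$-net of $S(V)$ with at most $(3/\eta)^k$ points. Choose $M$ so large that $(3/\eta)e^{-M/8}\le\delta/2$. Then $q_{3k}>t$ on the net, except with probability $(\delta/2)^k$. By (2.1), $q_{2k}\ge t/2$ on $S(V)$. ∎

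We also need the empirical expected shortfall $E_k(w)=k^{-1}\sum_{j\le k}q_j(w)$.

**Lemma 2.3.** *In the setting of Lemma 2.1 let $a>1$. There are $c_0=c_0(a)\in(0,1]$ and $L=L(a,K,\delta)$ such that, with probability at least $1-\delta k^{-c_0}$,*
$$\sup_{S(F)}E_k\le L(n/k)^{1/a}\sqrt f .$$
*If $a>2$, then $\sqrt f$ can be replaced by $\sqrt{1+f/k}$.*

*Proof.* Choose $\eta>0$ with $1/a+\eta<1$, respectively $1/a+\eta<1/2$. For each $j\le k$, apply Lemma 2.1 to $q_j$ with the constant $L(k/j)^\eta$. The exceptional probabilities sum to at most
$$k^{-a\eta/4}\sum_{j\ge1}j^{a\eta/4}(L_0/L)^{aj/4},$$
which is at most $\delta k^{-a\eta/4}$ for large $L$. Now average the bounds over $j$, using $1+f/j\le2f$, respectively $1+f/j\le(k/j)(1+f/k)$. ∎

## 3 Optimal rates for the extremal subspace

### 3.1 Minimax bounds

We choose the subspace whose orthogonal portfolios have the smallest worst-case Value at Risk:
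$$\tilde V_k\in\operatorname*{argmin}_{W\in\mathcal V_p}\ \sup_{u\in S(W^\perp)}q_k(u).$$
This is a relative of least median of squares [R84].

**Theorem 3.1.** *(i) If $p\le k\le n/C$, then with probability at least $1-\delta^k$*
$$\rho(\tilde V_k,V)\le C\sigma(k/n)^\gamma\sqrt{1+d/k}.$$
*For $n\ge Cp$, this gives the rate $r_n$ with $k\asymp\min(d,n)$ if $\gamma\le1/2$, and with $k=p$ otherwise.*

*(ii) Let $p\le\min(n,d/2)$ and $\gamma\ne1/2$. Every estimator $\hat V$ satisfies*
$$\sup_{\mathcal P}\ \mathbb P\{\rho(\hat V,V)>c\min(1,r_n)\}\ge1/2 .$$
*For $\gamma=1/2$ this holds with $r_n/\sqrt{\log(d/p)}$ in place of $r_n$.*

*Proof.* (i) Let $u\in S(\tilde V_k^\perp)$. By (2.1) and the definition of $\tilde V_k$,
$$\|\Pi_Vu\|\inf_{S(V)}q_{2k}\le q_k(u)+q_k(\Pi_{V^\perp}u)\le2\sup_{S(V^\perp)}q_k .$$
Apply Lemma 2.1 to $X/\sigma$ on $V^\perp$, and Lemma 2.2(b) with $\delta/2$.

(ii) *The laws.* Let $s>0$ be such that $\varepsilon:=\sigma s^\gamma\le1$. Take independent $U\sim\mathrm{Unif}(0,1)$, $G\sim N(0,I_p)$ and $G'\sim N(0,I_{d-p})$. For $B\in\mathbb R^{(d-p)\times p}$ put
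$$X=\big(U^{-1/\alpha}G,\ \ \varepsilon U^{-1/\alpha}\mathbf 1_{\{U\le s\}}BG+\sigma U^{-1/\beta}G'\big),\qquad V_B=\{(y,\varepsilon By):y\in\mathbb R^p\}.\tag{3.1}$$

Suppose $\|B\|_{op}\le15$ and write $X=U^{-1/\alpha}(G,\varepsilon BG)+\xi$. On $\{U>s\}$ we have $\varepsilon U^{-1/\alpha}\le\sigma U^{-1/\beta}$. So, given $U$, each unit projection of $\xi$ is centered normal with standard deviation at most $16\sigma U^{-1/\beta}$. This proves (N) for $V_B$, and also the regular variation of $X$.

For a unit vector $v=(y,\varepsilon By)$, the coefficient of $G$ in $v^\top X$ is $U^{-1/\alpha}(I+\varepsilon^2\mathbf 1_{\{U\le s\}}B^\top B)y$. Hence, given $U$, the variable $v^\top X$ is centered normal with standard deviation between $U^{-1/\alpha}/16$ and $CU^{-1/\alpha}$. This proves (S).

*The posterior.* Give $B$ independent $N(0,1/d)$ entries. Then $\mathbb E\|B\|_{op}\le\sqrt2$, so $\|B\|_{op}\le15$ with probability at least $0.9$. Reveal all $(U_i,G_i)$ to the statistician. Then (3.1) is a Gaussian linear model. Under the posterior, the rows of $B$ are independent and normal with covariance $(dI+M)^{-1}$, where
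$$M=\sum_{i=1}^n(s/U_i)^{2\gamma}\mathbf 1_{\{U_i\le s\}}G_iG_i^\top .$$

With probability at least $0.9$, fewer than $p$ indices satisfy $U_i\le p/(10n)$. On this event $\Omega$, choose a unit vector $x\in\mathbb R^p$ orthogonal to the corresponding $G_i$, without looking at the other $G_i$. Then
$$\mathbb E(x^\top Mx\,\mathbf 1_\Omega)\le n\int_{p/(10n)}^1(s/u)^{2\gamma}\mathbf 1_{\{u\le s\}}\,du\le
\begin{cases}Cn\min(s,s^{2\gamma}),&\gamma<1/2,\\ ns\log(1+10ns/p),&\gamma=1/2,\\ Cp\,(ns/p)^{2\gamma},&\gamma>1/2.\end{cases}$$
Take $\varepsilon$ to be a sufficiently small multiple of the asserted rate. By (1.1), the right-hand side is then at most $d/10$.

Thus $x^\top Mx\le d$ with probability at least $0.8$. In that case the posterior of $Bx$ is normal with covariance $\tau^2I_{d-p}$, where
$$\tau^2=x^\top(dI+M)^{-1}x\ge\frac1{2d}\ge\frac1{4(d-p)}.$$
For a small absolute constant $c_1$, this law gives mass at most $0.1$ to every ball of radius $c_1$.

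*Conclusion.* Let $B$ and $B'$ have norm at most $15$. The map $(y,z)\mapsto z-\varepsilon B'y$ vanishes on $V_{B'}$ and has norm at most $16$. Evaluating it at $(x,\varepsilon Bx)$ gives
$$\varepsilon\|(B-B')x\|\le256\,\rho(V_B,V_{B'}).\tag{3.2}$$
So the vectors $Bx$ with $\|B\|_{op}\le15$ and $\rho(\hat V,V_B)\le c_1\varepsilon/512$ lie in a ball of radius $c_1$. Consequently, with probability at least $0.6$, both $\|B\|_{op}\le15$ and $\rho(\hat V,V_B)>c_1\varepsilon/512$. The assertion follows. ∎

### 3.2 Behavior of PCA projections

Let $I_k$ index the $k$ observations with largest norm, and put $\Theta_i=X_i/\|X_i\|$. The estimator $\hat V_{n,k}$ of [DS21, D25] is spanned by $p$ leading eigenvectors of $A_k=\sum_{i\in I_k}\Theta_i\Theta_i^\top$.

**Theorem 3.2.** *(i) For each fixed $k\ge C$ there is $C_k$ such that, for $n\ge C_k$, with probability at least $1-\delta$*
$$\rho(\hat V_{n,k},V)\le C_k\,\sigma\sqrt d\,n^{-\gamma}.$$

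*(ii) Let $\alpha>2$, $p=\sigma=1$ and $d\ge C$. There is a law in $\mathcal P$ such that for all $n\le d^{1+(1/2-1/\alpha)/\gamma}$*
$$\mathbb P\{\rho(\hat V_{n,k},V)\ge1/2\ \text{ for all }k\le n\}\ge1/2 .$$

*Proof.* (i) We may assume that $\sigma\sqrt d\,n^{-\gamma}$ is small. By Lemmas 2.1 and 2.2, with probability at least $1-\delta/2$ the $k$th largest norm is at least $c(n/k)^{1/\alpha}$ and
$$\max_i\|\Pi_{V^\perp}X_i\|\le C\sigma\sqrt d\,n^{1/\beta},\qquad\max_i\|X_i\|\le Cn^{1/\alpha},\qquad\inf_{S(V)}q_1\ge c_1n^{1/\alpha}.$$
The number of indices with $\|\Pi_VX_i\|\ge c_1n^{1/\alpha}/2$ has bounded mean, so it is at most $k$ with probability at least $1-\delta/2$. Then $I_k$ contains every $i$ with $\|X_i\|\ge c_1n^{1/\alpha}$. Hence $v^\top A_kv\ge c$ on $S(V)$, and the $p$th eigenvalue of $A_k$ is at least $c$. For $u\in S(V^\perp)$ we conclude
$$c\,\|\Pi_{\hat V_{n,k}}u\|^2\le u^\top A_ku\le C_k\sigma^2d\,n^{-2\gamma}.$$

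(ii) Take independent $Y\sim\text{Pareto}(\alpha)$, $R\sim\text{Pareto}(\beta)$ and random signs $\epsilon_j$, and put
$$X=(\epsilon_1Y,\ \lambda\epsilon_2R,\ \epsilon_3R,\dots,\epsilon_dR).$$
Here $\lambda\ge2$ is a large constant depending only on $\alpha$ and $\beta$. By Khintchine's inequality this law belongs to $\mathcal P$, with $V$ the first axis. The constants below do not depend on $\lambda$ or $K$.

Let $D=\lambda^2+d-2$ and $k_*=D/\lambda^2\ge1$, so that $\|X\|^2=Y^2+DR^2$. If $b_k$ is the first diagonal entry of $A_k$, the second is $(k-b_k)/k_*$. The largest eigenvalue is at least this entry, and at least $1$. The leading unit eigenvector $\hat v$ therefore satisfies
$$\hat v_1^2\le b_k/\max\big(1,(k-b_k)/k_*\big).$$
It suffices to show that $b_k\le\frac14\max(1,k/k_*)$ for all $k$, since then $\hat v_1^2\le1/3$.

Apply Lemma 2.2(a) to $R$, and use $R\ge1$ for $k>n/C$. With probability at least $3/4$, for all $k$ the $k$th largest $R_i$ is at least $t_k:=c(n/k)^{1/\beta}$. Then
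$$b_k\le\bar b(k):=\sum_{i=1}^n\Theta_{i1}^2\mathbf 1\{\|X_i\|\ge t_k\sqrt D\},$$
and $\bar b$ is nondecreasing on $(0,n]$. The event in the indicator implies $R_i\ge t_k/2$ or $Y_i\ge t_k\sqrt D/2$. Since $\mathbb EY^2<\infty$ and $n^\gamma\le D^{1/2-1/\beta}$,
$$\mathbb E\,\bar b(k)\le Cn\big(D^{-1}t_k^{-2-\beta}+D^{-\alpha/2}t_k^{-\alpha}\big)\le C\frac kD\Big(\frac kn\Big)^{2/\beta}+C\Big(\frac kD\Big)^{\alpha/\beta}.$$
Summing geometric series gives
$$\sum_{j\ge0}2^{-j}\,\mathbb E\,\bar b\big(\min(2^jk_*,n)\big)\le C\lambda^{-2\alpha/\beta}.$$
For large $\lambda$, with probability at least $3/4$ we thus have $\bar b(\min(2^jk_*,n))\le2^j/8$ for all $j$. This implies the required bound on $b_k$. ∎

*Remark 3.3.* By (i), PCA with bounded $k$ is rate optimal if $d$ is fixed or $\gamma>1/2$. No sequence $k\to\infty$ is optimal, even for $d=2$. Indeed, for $X=(U^{-1/\alpha},U^{-1/\beta})$ with $U$ uniform, the selected observations have polar angles $\vartheta_i=\arctan U_{i:n}^\gamma$, $i\le k$. The angle $\hat\vartheta$ of $\hat V_{n,k}$ solves $\tan2\hat\vartheta=\sum\sin2\vartheta_i/\sum\cos2\vartheta_i$, so it is at least of order $(k/n)^\gamma$. This supports the empirical finding of [DS21, D25] that a small $k$ is often preferable for selecting the subspace.

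## 4 Computable estimators and choice of the dimension

### 4.1 Iterated expected shortfall

The failure in Theorem 3.2(ii) comes from selecting observations by their norm. We instead select those that are extreme in the current direction, and then update the direction. Let $I(w)$ index $k$ largest values of $|w^\top X_i|$, and put
$$g(w)=\frac1k\sum_{i\in I(w)}\operatorname{sign}(w^\top X_i)\,X_i .$$
The function $E_k$ is a seminorm with subgradient $g(w)$:
$$w^\top g(w)=E_k(w),\qquad |x^\top g(w)|\le E_k(x)\quad\text{for all }x.\tag{4.1}$$
Ascent methods started at data points are used for planted sparse vectors and imbalanced clusters in [QSW16, EMG25]. Here we also double $k$ in every step, because a better direction lets less extreme observations stand out from the noise.

Let $J=\lceil\log_2d\rceil$. For $0\le j\le J+2$ put
$$k_j=\min(2^j,d),\qquad \pi_j=(j+1)^{-2}+(J+3-j)^{-2}+(J+3)^{-1}.$$
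Round $\ell=1,2,\dots$ uses fresh batches of sizes $m_j=\lfloor2^{-\ell}\pi_jn/5\rfloor$, which is possible since $\sum_j\pi_j<5$. Write $E^{(j)}$ and $g^{(j)}$ for $E_k$ and $g$ computed from batch $j$ with $k=k_j$. Start with $W=\{0\}$. In each round put $Q=\Pi_{W^\perp}$ and proceed as follows.

1. For each $X_i$ in batch $0$, set $w_0=QX_i$ and $w_j=Qg^{(j)}(w_{j-1})$ for $1\le j\le J$. The nonzero vectors $w_J$, normalized, are the *candidates*.
2. Let $w_*$ be a candidate maximizing $E^{(J+1)}$, with value $s_\ell$. If $s_\ell\le s_1/\log(n/d)$, stop.
3. Replace $W$ by $W+\operatorname{span}\big(Qg^{(J+2)}(w_*)\big)$.

We also stop if there is no candidate or if some $m_j<k_j$. The output is $\hat V^{ES}=W$. The procedure uses none of $\alpha,\beta,K,\sigma,p$, and it takes $O(n^2d)$ operations. Define
$$n_0(d)=\begin{cases}d,&\gamma>1/4,\\ d\log d,&\gamma=1/4,\\ d^{1/(4\gamma)},&\gamma<1/4.\end{cases}$$

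**Theorem 4.1.** *Let $\alpha>1$, $\beta>2$ and $n\ge Cn_0(d)$. With probability at least $1-\delta$,*
$$\dim\hat V^{ES}=p\qquad\text{and}\qquad\rho(\hat V^{ES},V)\le C\sigma(d/n)^\gamma .$$

*Proof.* Put $r=\sigma(d/n)^\gamma$. In a round $\ell\le p+1$, let $a_j=(m_j/k_j)^{1/\alpha}$ and $e_j=\sigma(k_j/m_j)^\gamma$. We have
$$k_j(d/k_j)^{1/(4\gamma)}\le C\pi_j\,n_0(d).$$
To see this, use the first, second or third term of $\pi_j$ according as $\gamma<1/4$, $\gamma>1/4$ or $\gamma=1/4$. For any prescribed $\eta>0$, a large constant in the assumption on $n$ therefore ensures
$$(d/n)^\gamma\le\eta,\qquad k_j\le\eta m_j,\qquad e_j\le\eta(k_j/d)^{1/4}.\tag{4.2}$$
Moreover, $a_j\asymp(n/d)^{1/\alpha}$ and $e_j\le Cr$ for $j\ge J$. No constant below depends on $\eta$, which we take sufficiently small.

We show by induction that round $\ell\le p+1$ is reached with
$$\dim W=\ell-1,\qquad\|\Pi_{V^\perp}\Pi_W\|_{op}\le\varepsilon:=C_\ell r .$$
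This is trivial for $\ell=1$. Given it for $\ell$, the space $V$ is the orthogonal sum of $V'=V\cap W^\perp$ and $V''=\Pi_VW$, and $\dim V'=p+1-\ell$. Write $w=w'+w''+w^\perp$ for the components in $V'$, $V''$ and $V^\perp$. For $x=\Pi_Vy\in V''$ with $y\in W$,
$$\|Qx\|\le\|x-y\|\le\varepsilon\|y\|\le2\varepsilon\|x\|.\tag{4.3}$$

*One update.* Let $w\ne0$ depend only on batches preceding batch $j$. Every unit vector $x$ satisfies $\mathbb P\{|x^\top X|>t\}\le Ct^{-\alpha}$. Apply Lemma 2.2(a) to $w'$, and Lemma 2.3 to $V+W$, $\operatorname{span}(w^\perp)$ and $V^\perp$. For any fixed small $\delta'$, except with conditional probability $\delta'k_j^{-c_0}$, the seminorm $E=E^{(j)}$ satisfies
$$\begin{aligned}
E(w')&\ge c_1a_j\|w'\|, & E(x)&\le C_1a_j\|x\| &&(x\in V+W),\\
E(w^\perp)&\le C_1a_je_j\|w^\perp\|,\qquad & E(u)&\le C_1a_je_j\sqrt{d/k_j}\,\|u\| &&(u\in V^\perp).
\end{aligned}\tag{4.4}$$
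We use (4.4) for at most one $w$ per batch. Since $\sum_jk_j^{-c_0}\le C$, a suitable $\delta'$ makes the total exceptional probability at most $\delta$.

Put $C_2=4C_1/c_1$, and call $w\neq0$ *good for batch $j$* if
$$\|w''\|+e_j\|w^\perp\|\le\|w'\|/C_2 .$$
For such $w$, (4.4) gives $E(w''+w^\perp)\le c_1a_j\|w'\|/4$, and hence $E(w)\ge\frac34c_1a_j\|w'\|$. By (4.1), $g=g^{(j)}(w)$ then satisfies $w'^\top g\ge c_1a_j\|w'\|/2$.

Let $z=Qg$. Then $\|z'\|=\|g'\|\ge c_1a_j/2$. Since $QV''\subset V+W$, relations (4.1), (4.3) and (4.4) give $\|z''\|\le2\varepsilon C_1a_j$. Likewise
$$\|z^\perp\|\le\|g^\perp\|+\varepsilon\|\Pi_Wg\|\le C_1a_j\big(e_j\sqrt{d/k_j}+\varepsilon\big).$$
Thus $z\neq0$ and
$$\|z''\|\le C_2\varepsilon\|z'\|,\qquad\|z^\perp\|\le C_2\big(e_j\sqrt{d/k_j}+\varepsilon\big)\|z'\|.\tag{4.5}$$
For $j\le J$, (4.2) gives $e_{j+1}e_j\sqrt{d/k_j}\le2\eta^2$. So $z$ is good for batch $j+1$.

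*Step 1, for $\ell\le p$.* Any $v\in S(V')$ is good for batch $0$. As $k_0=1$, we have $g^{(0)}(v)=\pm X_i$ for an observation of that batch. The chain started at this observation therefore stays good throughout. By (4.5) with $j=J$, there is a candidate $w$ with
$$\|w'\|\ge1/(2\sqrt p).\tag{4.6}$$

*Steps 2 and 3.* By (4.3), every candidate has $\|w''\|\le2\varepsilon$. Hence a candidate with $\|w'\|\ge c$ is good for the batches $J+1$ and $J+2$. Moreover, by the uniform bounds in (4.4), all candidates satisfy
$$E^{(J+1)}(w)\le Ca_{J+1}(\|w'\|+r).\tag{4.7}$$
If $\ell\le p$, the candidate in (4.6) has value at least $ca_{J+1}$. Thus $s_\ell\asymp(n/d)^{1/\alpha}$ and $\|w_*'\|\ge c$. Since $\log(n/d)$ is large, the procedure does not stop. By (4.5), Step 3 adds a nonzero vector $z\perp W$ with $\|z^\perp\|\le Cr\|z\|$. This completes the induction.

In round $p+1$ we have $V'=\{0\}$. Either there is no candidate, or (4.7) gives $s_{p+1}\le Crs_1\le s_1/\log(n/d)$. In both cases the procedure stops. ∎

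### 4.2 Infinite variance

For $\alpha\le2$ and known $p$, we apply ordinary PCA after trimming. Let $\lambda_1\ge\lambda_2\ge\cdots$ and $u_1,u_2,\dots$ be the eigenvalues and orthonormal eigenvectors of $\sum X_iX_i^\top$, summed over the remaining observations. Unless $\lambda_{p+1}=0$, delete one of these observations, choosing $X_i$ with probability
$$\frac1{p+1}\sum_{l\le p+1}\frac{(u_l^\top X_i)^2}{\lambda_l}.$$
After $T=\lceil8(p+1)d/\delta\rceil$ repetitions, return $\check V=\operatorname{span}(u_1,\dots,u_p)$. Random deletion is borrowed from [XCM13], and scores of this form from [DKKLT21].

Put $\Lambda_a=\sum_{j=d}^n(n/j)^{2/a}$. For $n\ge2d$, this is of order $d(n/d)^{2/a}$, $n\log(n/d)$ or $n$ according as $a<2$, $a=2$ or $a>2$.

**Theorem 4.2.** *If $n\ge Cd$, then $\rho(\check V,V)\le C\sigma(\Lambda_\beta/\Lambda_\alpha)^{1/2}$ with probability at least $1-\delta$.*

*Proof.* By Lemmas 2.1 and 2.2, with probability at least $1-\delta/2$,
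$$\sup_{S(V^\perp)}q_j\le C\sigma(n/j)^{1/\beta}\quad(d/4\le j\le n),\qquad\inf_{S(V)}q_j\ge c(n/j)^{1/\alpha}\quad(d\le j\le n/C).$$
Fix such a sample. We begin with a factorization argument in the spirit of [M74].

Let $\Gamma$ be positive semidefinite with trace $1$ and range in $V^\perp$. Suppose $j$ observations satisfy $X_i^\top\Gamma X_i\ge t^2>0$. For $\theta\sim N(0,\Gamma)$, each of them has $|\theta^\top X_i|>t/2$ with probability at least $1/2$. As in Lemma 2.1, some $\theta\in V^\perp$ then has $\|\theta\|^2\le6$ and $q_{\lceil j/4\rceil}(\theta)>t/2$. So for $j\ge d$, the $j$th largest $X_i^\top\Gamma X_i$ is at most $C\sigma^2(n/j)^{2/\beta}$.

It follows that $\sum_i\omega_iX_i^\top\Gamma X_i\le C\sigma^2\Lambda_\beta$ for some $\omega\in[0,1]^n$ with $\sum_i(1-\omega_i)\le d$. By the minimax theorem, a single such $\omega$ works for all $\Gamma$. Call $i$ *regular* if $\omega_i\ge1/2$. At most $2d$ indices are irregular, and
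$$\sum_{i\text{ regular}}(u^\top X_i)^2\le\Lambda:=2C\sigma^2\Lambda_\beta\qquad\text{for all }u\in S(V^\perp).$$

Consider a step with $\lambda_{p+1}>2\Lambda$. Choose a unit vector $u\in V^\perp\cap\operatorname{span}(u_1,\dots,u_{p+1})$. Let $b>2\Lambda$ be the sum of $(u^\top X_i)^2$ over the remaining indices. By the Cauchy–Schwarz inequality, $X_i$ is deleted with probability at least $(u^\top X_i)^2/((p+1)b)$. So an irregular index is deleted with probability at least $1/(2p+2)$. The expected number of such steps is therefore at most $4(p+1)d$. Since $\lambda_{p+1}$ never increases, its final value is at most $2\Lambda$ with probability at least $1-\delta/2$.

Let $I$ be the set of remaining regular indices, and put $\|w\|_I^2=\sum_{i\in I}(w^\top X_i)^2$. For $u\in S(\check V^\perp)$,
$$\|\Pi_Vu\|_I\le\|u\|_I+\|\Pi_{V^\perp}u\|_I\le3\sqrt\Lambda .$$
For $v\in S(V)$ and $n/d$ sufficiently large,
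$$\|v\|_I^2\ge\sum_{T+2d<j\le n/C}q_j(v)^2\ge c\Lambda_\alpha .$$
Together these bounds prove the assertion. ∎

**Corollary 4.3.** *Let $\sigma=1$, and let $p$ be fixed and known. If $\alpha\le2$ or $\gamma>1/4$, then for all $n\ge p$ and $d$ some polynomial-time estimator has error at most $Cr_n$ with probability at least $1-\delta$. For $\beta=2$ the bound has an additional factor $\sqrt{\log(2+n/d)}$. If $\alpha>2$ and $\gamma\le1/4$, the bound $Cr_n$ is attained in polynomial time for $n\ge Cn_0(d)$.*

*Proof.* For $\gamma\ge1/2$ use Theorem 3.2(i). Let $\gamma<1/2$. We may assume $n\ge Cd$, since otherwise the bound is trivial. If $\beta\le2$, use Theorem 4.2. If $\beta>2$, then $\alpha>1$, and Theorem 4.1 covers the cases $\gamma>1/4$ and $\alpha>2$.

It remains to treat $\alpha\le2<\beta$. Theorem 4.2, applied to half of the sample, yields $\check V$ with $\rho(\check V,V)\le1/2$. Run only Steps 2 and 3 of Section 4.1 on the other half. As candidates take the normalized nonzero vectors $Qb$, where $b$ runs through an orthonormal basis of $\check V$. Any $v\in S(V')$ has $\|\Pi_{\check V}v\|\ge1/2$, so some candidate satisfies (4.6). The rest of the proof of Theorem 4.1 uses only the batches $J+1$ and $J+2$, for which $n\ge Cd$ suffices. ∎

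## 5 A computational barrier

A *statistic of order $D$* is a sum $f=\sum_{|I|\le D}f_I\big((X_i)_{i\in I}\big)$ with arbitrary kernels $f_I$ that are square integrable under the null hypothesis. Examples are the polynomials of degree $D$ in the entries of $\sum_i\Theta_i\Theta_i^\top\mathbf 1\{\|X_i\|>t\}$.

Lower bounds for low-degree polynomials are standard evidence of computational hardness [KWB19], although they can mislead for subspace recovery [JV26]. We therefore bound the larger class just defined, which goes back to [BBHLS21]. The moment matching in the proof follows the idea of [DKS17].

**Theorem 5.1.** *Let $p=\sigma=1$ and $n\le d^{\kappa}$, where $\kappa<\min(\alpha/2,1/(4\gamma))$ is fixed, and let $d\to\infty$. There are $\eta>0$ and*

- *a law $P_0$ that satisfies (N) for all unit vectors of $\mathbb R^d$,*
- *laws $P_v\in\mathcal P$ with extremal subspace $\operatorname{span}(v)$, for $v\in\{\pm d^{-1/2}\}^d$,*
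- *laws $\tilde P_v$ with $\max_v\|\tilde P_v^{\,n}-P_v^n\|_{TV}\to0$,*

*such that*
$$2^{-d}\sum_v\int f\,d\tilde P_v^{\,n}\longrightarrow0$$
*uniformly over all statistics $f$ of order $d^\eta$ with mean $0$ and variance $1$ under $P_0^n$.*

*Proof.* *The laws.* Put $T=d^{(1-\eta)/4}$ and $r_*=T^{\alpha/(\beta-\alpha)}$, so that $r_*^{-\beta}=T^{-1/\gamma}$. Choose $\eta$ so small that
$$\zeta:=n(\log T)^2\,T^{-\min(2\alpha,1/\gamma)}\to0 .$$
Let $R$ equal $1$ with probability $1/2$ and be Pareto$(\beta)$ otherwise. Let $P_0$ be the law of $RG$, where $G\sim N(0,I_d)$ is independent of $R$.

Write $\phi_y=\frac12N(y,1)+\frac12N(-y,1)$, and let $h_j$ be the orthonormal Hermite polynomials. Let $Y$ be Pareto$(\alpha)$. Put $\mu_j=\mathbb E(Y\wedge T)^j$ for even $j$ and $\mu_j=0$ for odd $j$. Choose $\psi$ with
$$\int\psi\,d\phi_0=0,\qquad\int\psi h_j\,d\phi_0=\mu_j/\sqrt{j!}\quad(1\le j<\alpha).$$
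A suitable polynomial of degree less than $\alpha$, multiplied by $\mathbf 1_{[-1,1]}$, solves these equations. It is bounded uniformly in $T$ because $\mathbb EY^j<\infty$ for $j<\alpha$. Fix a constant $\varepsilon>0$ with $\varepsilon(1+\|\psi\|_\infty)\le1/2$, put $\pi_r=r^{\beta-\alpha}T^{-\alpha}$, and define
$$\nu_r=\begin{cases}(1-\varepsilon-\varepsilon\psi)\phi_0+\varepsilon\,\mathbb E\phi_{Y\wedge T},&r=1,\\ (1-\pi_r)\phi_0+\pi_r\phi_T,&1<r\le r_*,\\ \phi_{r^{\beta/\alpha-1}},&r>r_*.\end{cases}$$

Let $P_v$ be the law of $R(Zv+\Pi_{v^\perp}G)$, where $Z$ has law $\nu_R$ given $R$, and $G$ is independent of $(R,Z)$. Define $\tilde P_v$ in the same way, but with $\phi_0$ in place of $\nu_r$ for $r>r_*$. The total variation distance of the two samples is at most $nr_*^{-\beta}\to0$.

Condition (N) is clear. For (S), write $Z=\pm\Delta+N$, where $\Delta\ge0$ is the shift of the mixture component. Given $(R,\Delta)$, the density of $N$ is at most twice the standard normal density, and equal to it if $\Delta>0$. On $(1,T)$, $(T,Tr_*)$ and $(Tr_*,\infty)$, the density of $R\Delta$ is $t^{-\alpha-1}$ times $\varepsilon\alpha/2$, $\beta/2$ and $\alpha/2$, respectively. There is also an atom of mass $\varepsilon T^{-\alpha}/2$ at $T$. Since
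$$\tfrac12\mathbb P\{R\Delta>t\}\le\mathbb P\{|RZ|>t\}\le\mathbb P\{R\Delta>t/2\}+Ct^{-\beta},$$
(S) holds uniformly in $d$. Finally, $X$ differs from $\pm R\Delta v$ by a term with tail $O(t^{-\beta})$, so it is regularly varying.

*The likelihood ratio.* Let $L_v$ be the density of $(R,X)$ under $\tilde P_v$ with respect to its law under $P_0$. Put $\varrho=v^\top v'$ and $b_j(r)=\int h_j\,d\nu_r$. The Hermite expansion gives
$$\chi(\varrho):=\mathbb E_0(L_v-1)(L_{v'}-1)=\mathbb E\Big(\mathbf 1_{\{R\le r_*\}}\sum_{j\ge1}b_j(R)^2\varrho^j\Big).$$

Recall that $\int h_j\,dN(y,1)=y^j/\sqrt{j!}$. Thus $b_j(1)=\varepsilon\big(\mu_j/\sqrt{j!}-\int\psi h_j\,d\phi_0\big)$, which vanishes for $1\le j<\alpha$. For $j\ge\alpha$ we have $\mu_j\le T^{j-\alpha}(1+\alpha\log T)$. By Parseval's identity, the terms involving $\psi$ contribute at most $C|\varrho|^\alpha\le CT^{-2\alpha}e^{T^2|\varrho|}$.

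For $1<r\le r_*$ we have $|b_j(r)|\le\pi_rT^j/\sqrt{j!}$, and
$$\mathbb E\big(\pi_R^2\mathbf 1_{\{1<R\le r_*\}}\big)=\frac{\beta}{2T^{2\alpha}}\int_1^{r_*}r^{\beta-2\alpha-1}dr\le C(\log T)\,T^{-\min(2\alpha,1/\gamma)}.$$
Altogether, $n|\chi(\varrho)|\le C\zeta e^{T^2|\varrho|}$.

Expand the likelihood ratio of the sample as $\sum_I\prod_{i\in I}(L_v(R_i,X_i)-1)$. The statistic $f$ is orthogonal to the terms with $I=\emptyset$ or $|I|>d^\eta$. For independent uniform $v,v'$ we have $\mathbb Ee^{s|\varrho|}\le2e^{s^2/(2d)}$. Since $d^\eta T^4=d$, the Cauchy–Schwarz inequality yields
$$\Big(2^{-d}\sum_v\int f\,d\tilde P_v^{\,n}\Big)^2\le\sum_{1\le j\le d^\eta}\binom nj\mathbb E\,\chi(\varrho)^j\le2\sum_{j\ge1}\frac{(C\zeta)^je^{j/2}}{j!}\longrightarrow0 .\qquad∎$$

*Remark 5.2.* An estimator $\operatorname{span}(\hat v)$ with $\|\hat v\|=1$ and error at most $1/2$ distinguishes $P_v$ from $P_0$. Indeed, on a second sample $q_1(\hat v)$ is of order $n^{1/\alpha}$ under $P_v$ and $O_P(n^{1/\beta})$ under $P_0$. By Theorem 3.1, $O(d)$ observations suffice for this. The exponent in Theorem 5.1 exceeds $1$ exactly when $\alpha>2$ and $\gamma<1/4$. In that range it equals the exponent of Theorem 4.1 if $\beta\ge2\alpha$.

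## 6 Estimation of the angular measure

For $W\in\mathcal V_p$ and a threshold $t$, put $\omega(x)=\min\big(1,(\|x\|/t-1)^+\big)$ and
$$\hat H_t^W=\frac{\sum_i\omega(\Pi_WX_i)\,\delta_{\Pi_WX_i/\|\Pi_WX_i\|}}{\sum_i\omega(\Pi_WX_i)}.$$
This is a mixture of the usual empirical angular measures of the projected data over thresholds in $[t,2t]$. If the denominator vanishes, take any probability measure on the sphere. We compare it with the oracle $\hat H^V_t$, which solves a $p$-dimensional problem, in the Wasserstein distance $\mathcal W_1$.

**Theorem 6.1.** *(i) Let $\beta>1$ and $1\le t\le cn^{1/\alpha}$, and let $\hat V\in\mathcal V_p$ be computed from an independent sample. With probability at least $1-\delta$,*
$$\mathcal W_1(\hat H_t^{\hat V},H)\le\mathcal W_1(\hat H_t^{V},H)+C\rho(\hat V,V).$$

*(ii) The lower bound of Theorem 3.1(ii) also holds for $\mathcal W_1(\hat H,H)$, for every estimator $\hat H$. It holds even on a subclass of $\mathcal P$ in which $V$ determines $H$.*

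*Proof.* (i) Condition on $\hat V$ and put $\varepsilon=\rho(\hat V,V)$. Let $Z=\|\Pi_VX\|$, and let $N$ be the norm of the projection of $X$ onto $(V+\hat V)\cap V^\perp$. This space has dimension at most $p$. Hence $\mathbb P\{N>s\}\le Cs^{-\beta}$ for all $s>0$, and $\mathbb P\{Z+N>t\}\le Ct^{-\alpha}$.

Let $\varphi$ be $1$-Lipschitz on the sphere with $\int\varphi\,d\hat H_t^{\hat V}=0$, so that $|\varphi|\le2$. The function $f(x)=\omega(x)\varphi(x/\|x\|)$ satisfies
$$|f(x)-f(y)|\le\frac{6\|x-y\|}{\max(\|x\|,\|y\|)}\mathbf 1\{\max(\|x\|,\|y\|)>t\}.$$
Since $\|\Pi_{\hat V}X-\Pi_VX\|\le\varepsilon(Z+N)$, we obtain, uniformly in $\varphi$,
$$|f(\Pi_{\hat V}X)-f(\Pi_VX)|\le\xi:=6\varepsilon(1+N/t)\mathbf 1\{Z+N>t\}.$$
Because $\beta>1$, we have $\mathbb E\xi\le C\varepsilon t^{-\alpha}$. As $\sum_if(\Pi_{\hat V}X_i)=0$, Kantorovich duality gives
$$\mathcal W_1(\hat H^{\hat V}_t,\hat H^V_t)\le\frac{\sum_i\xi_i}{\#\{i:Z_i>2t\}}.$$
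By the Markov and Chernoff inequalities, with probability at least $1-\delta$ the numerator is at most $C\varepsilon nt^{-\alpha}$ and the denominator is at least $cnt^{-\alpha}$. The triangle inequality proves (i).

(ii) Consider two laws in $\mathcal P$, with angular measures $H_1,H_2$ and extremal subspaces $V_1,V_2$. For $v\in S(V_1)$, regular variation, (S) and (N) give
$$\int|v^\top x|^\alpha H_1(dx)=\lim_{s\to\infty}\frac{\mathbb P\{|v^\top X|>s\}}{\mathbb P\{\|X\|>s\}}\ge c .$$
As $|v^\top x|\le1$, it follows that $\int|v^\top x|\,H_1(dx)\ge c$. Choose $u\in S(V_2^\perp)$ with $\|\Pi_{V_1}u\|=\rho(V_1,V_2)$. The test function $x\mapsto|u^\top x|$ shows that $\mathcal W_1(H_1,H_2)\ge c\rho(V_1,V_2)$.

So (3.2) holds, with another constant, for the Wasserstein distance of the angular measures, and the proof of Theorem 3.1(ii) applies unchanged. In the family (3.1), $V_B$ determines $B$ and hence $H$. ∎

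Thus, for fixed $p$, $\beta>1$ and $\gamma\ne1/2$, not knowing the extremal subspace adds an error of order $r_n$ to that of the $p$-dimensional oracle, and no estimator can make this term smaller in order.
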